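\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{emptythm}{}[section]

\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Chow}{\mathfrak{Chow}}
\newcommand{\Tm}[1]{\underline{#1}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title[Zero dimensional motives and rationality]
{Zero dimensional Chow motives, rationality, and rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a geometrically rational surface over a perfect field has a zero
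dimensional integral Chow motive exactly when it becomes rational over finite
extensions of coprime degrees. If the Galois group acts on the Picard group
through a nilpotent group, such a surface is itself rational. In particular, a
stably rational surface with nilpotent splitting group is rational. Answering
a question of Gille, we give surfaces over~$\Q$ with zero dimensional motive
and no rational point. We also construct a geometrically rational threefold
over~$\Q$ which has a zero dimensional motive and rational points, but is not
retract rational.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let~$S$ be a smooth projective geometrically rational surface over a perfect
field~$k$, and~$\bar{S}$ its base change to an algebraic closure~$\bar{k}$.
The \emph{splitting group} of~$S$ is the image of $G_{k}=\Gal(\bar{k}/k)$ in
$\Aut(\Pic\bar{S})$. Gille and Colliot-Th\'el\`ene~\cite{Gi15} proved that the
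following three conditions are equivalent: the integral Chow motive of~$S$ is
$0$-dimensional; $S$ is universally $\CH_{0}$-trivial; $S$ has a $0$-cycle of
degree~$1$ and $\Pic\bar{S}$ is an invertible $G_{k}$-module.

These are conditions on cycles and on lattices, and every stably rational
surface satisfies them. Our purpose is to find out what they mean for the
geometry of~$S$ and for its rational points.

\medbreak

\noindent
{\bf Theorem A.}
{\it
Let~$S$ be a geometrically rational surface over a perfect field~$k$.
\begin{itemize}
\item[(i)]
The motive of~$S$ is $0$-dimensional if and only if there are finite
extensions $l_{1},\ldots,l_{m}$ of~$k$, whose degrees have greatest common
divisor~$1$, such that~$S$ becomes rational over each~$l_{i}$.

\item[(ii)]
If the splitting group of~$S$ is nilpotent, then the motive of~$S$ is
$0$-dimensional if and only if~$S$ is $k$-rational. Hence for such surfaces
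rationality, stable rationality, retract rationality, and universal
$\CH_{0}$-triviality are all equivalent.
\end{itemize}
}

\medbreak

\noindent
Colliot-Th\'el\`ene~\cite{CT19} proved that a stably rational surface with
\emph{cyclic} splitting group is rational. Part~(ii) fails for the smallest
group which is not nilpotent: the stably rational, non rational surfaces of
Beauville, Colliot-Th\'el\`ene, Sansuc, and Swinnerton-Dyer~\cite{BCSS85} have
splitting group~$\mathfrak{S}_{3}$. The Galois actions which can occur on a
stably rational del Pezzo surface have been tabulated in~\cite{KST89} and, by
computer, in~\cite{TY18}. Families of such actions on conic bundles are given
in~\cite{Ya24}. Our proof uses no tables. It compares the discriminant of the
invariant Picard lattice with the orbit lengths of a permutation summand, and
it gives a bound for the degree of every minimal surface split by a $p$-group,
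see~\ref{BoundThm}.

\smallbreak

Gille asks in the introduction of~\cite{Gi15} for a geometrically rational
surface which has a $0$-dimensional motive but no rational point. Such
surfaces exist, and there is not even a bound for the least odd degree of a
closed point on them.

\medbreak

\noindent
{\bf Theorem B.}
{\it
Let~$\ell$ be an odd prime, $a=(-1)^{(\ell-1)/2}\ell$, and~$p$ a prime which
is inert in~$\Q(\sqrt{a})$. Let~$S$ be the conic bundle over~$\P^{1}_{\Q}$
given by
$$
y^{2}-az^{2}\,=\,p\,(x^{2\ell}-p^{2})\,.
$$
\begin{itemize}
\item[(i)]
The motive of~$S$ is $0$-dimensional, and $\Pic\bar{S}$ is a stably
permutation module.

\item[(ii)]
We have $S(\Q_{p})=\emptyset$, and every closed point of~$S$ of odd degree has
degree at least~$\ell$.

\item[(iii)]
A blow-up of~$S$ in three closed points has the same integral Chow motive as a
$\Q$-rational surface.
\end{itemize}
}

\medbreak

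\noindent
The simplest example is $y^{2}+3z^{2}=2x^{6}-8$. It has $K_{S}^{2}=2$, which
is the largest possible value: for $K_{S}^{2}\geq 3$ a $0$-cycle of degree~$1$
forces a rational point, by~\cite{Co77,CTC79,AS26}. Conic bundles with a
$0$-cycle of degree~$1$ and no rational point go back to Colliot-Th\'el\`ene
and Coray~\cite{CTC79}. Our surfaces and the valuation argument for~(ii) are
of the same kind as theirs, and what is new is the assertion on the motive. In
higher dimension universally $\CH_{0}$-trivial varieties without rational
points were known from work of Parimala and Asok, see the introduction
of~\cite{FL26}.

\smallbreak

In dimension three the same mechanism obstructs rationality even when there
are rational points.

\medbreak

\noindent
{\bf Theorem C.}
{\it
There is a smooth projective threefold~$V$ over~$\Q$ such that:
\begin{itemize}
\item[(i)]
$V$ becomes rational over~$\Q(\sqrt{-3})$ and over~$\Q(\sqrt[3]{2})$;

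\item[(ii)]
the integral Chow motive of~$V$ is $0$-dimensional;

\item[(iii)]
$V$ has two rational points which are not $R$-equivalent, even over~$\Q_{2}$.
In particular~$V$ is not retract rational.
\end{itemize}
}

\medbreak

\noindent
Fiammengo and L\"uders~\cite{FL26} have recently found a rationally connected
complex fourfold which is universally $\CH_{0}$-trivial and not retract
rational, and a sevenfold of this kind with unirational parametrizations of
coprime degrees. They also report an independent example of Ottem. Our example
needs a ground field which is not algebraically closed. On the other hand it
has dimension three, it is geometrically rational, and its whole motive is
$0$-dimensional.

\smallbreak

We do not settle the remaining question, which goes back to
Colliot-Th\'el\`ene and Sansuc: is a geometrically rational \emph{surface}
with stably permutation Picard module and a rational point stably rational?
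Tschinkel and Zhang~\cite{TZ26} have shown this for quartic del Pezzo surfaces
in characteristic~$0$. Theorem~A proves it for nilpotent splitting groups, and
for every prime~$p$ after an extension of degree prime to~$p$. Theorem~B shows
that the rational point cannot be replaced by a $0$-cycle of degree~$1$, and
Theorem~C that the motivic analog fails for threefolds.

\section{Preliminaries and notations}

\begin{emptythm}
\label{NotSubSect}
{\it Notations and conventions.}
The ground field~$k$ is perfect. For a $k$-scheme~$X$ and a $k$-algebra~$E$ we
write~$X_{E}$ for the base change, and $\bar{X}:=X_{\bar{k}}$. Geometrically
rational surfaces are smooth and projective. For such a surface $\Pic\bar{S}$
is free of rank $10-K_{S}^{2}$, and the intersection form on it is unimodular
and $G_{k}$-invariant. The \emph{field of constants} of an integral
$k$-variety is the algebraic closure of~$k$ in its function field.

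A lattice with a group action is a \emph{permutation module} if the group
permutes one of its bases, and \emph{invertible} if it is a direct summand of
a permutation module. It is \emph{stably permutation} if its sum with some
permutation module is a permutation module.
\end{emptythm}

\begin{emptythm}
\label{MotSubSect}
{\it Zero dimensional motives.}
We work in the category $\Chow(k)$ of effective Chow motives with integral
coefficients, with the notation of~\cite{Gi15}. A motive is
\emph{$0$-dimensional} if it is a direct summand of
$\bigoplus_{i=0}^{n}(\Spec E_{i})(i)$ for some \'etale $k$-algebras~$E_{i}$.
This property is preserved by field extensions. We use the following facts
about a geometrically rational surface~$S$.
\begin{itemize}
\item[(a)]
The motive of~$S$ is $0$-dimensional if and only if $\Pic\bar{S}$ is
invertible and~$S$ has a $0$-cycle of degree~$1$, if and only if
$\deg:\CH_{0}(S_{F})\too\Z$ is bijective for all fields $F\supseteq k$
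\cite[Thm.\ 4.5]{Gi15}. This holds in particular if~$S$ is retract rational.

\item[(b)]
In this case $S\simeq\Tm{\Z}\oplus N(1)\oplus\Tm{\Z}(2)$, where~$N$ is a
direct summand of the motive of an \'etale algebra, and~$N$ is determined up
to isomorphism by the $G_{k}$-module $\Pic\bar{S}$ \cite[2.6 and 4.2]{Gi15}.
\end{itemize}

\smallbreak

\noindent
{\bf Lemma.}
{\it
Let~$X$ be a smooth projective $k$-scheme, and $l_{1},\ldots,l_{m}$ finite
extensions of~$k$ whose degrees have greatest common divisor~$1$. If the
motive of~$X_{l_{i}}$ in $\Chow(l_{i})$ is $0$-dimensional for all~$i$, then
so is the motive of~$X$ in $\Chow(k)$.
}

\begin{proof}
Viewing $l_{i}$-schemes as $k$-schemes defines an additive functor
$\Chow(l_{i})\too\Chow(k)$ which preserves $0$-dimensional motives. So
$X_{l_{i}}$ is $0$-dimensional in $\Chow(k)$. The projection
$X_{l_{i}}\too X$ composed with its transpose is $[l_{i}:k]$ times the
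identity of~$X$. Hence~$X$ is a direct summand of $\bigoplus_{i}X_{l_{i}}$.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{MinSubSect}
{\it Minimal models.}
We call a geometrically rational surface~$S$ a \emph{Mori surface} if it is a
del Pezzo surface with $\rk(\Pic\bar{S})^{G_{k}}=1$, or a conic bundle over a
conic with $\rk(\Pic\bar{S})^{G_{k}}=2$. A conic bundle has $8-K_{S}^{2}$
degenerate geometric fibers. Every minimal geometrically rational surface is a
Mori surface by Iskovskikh~\cite{Is79}. If $S\too S_{0}$ is a birational
morphism, then $\Pic\bar{S}$ is the direct sum of $\Pic\bar{S}_{0}$ and a
permutation module. The following is well known.

\smallbreak

\noindent
{\bf Lemma.}
{\it
A geometrically rational surface~$S$ with $K_{S}^{2}\geq 5$ and a $0$-cycle of
degree~$1$ is $k$-rational.
}

\begin{proof}
We may assume that~$S$ is minimal. By the rationality criterion of Manin and
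Iskovskikh, see~\cite[\S 4]{Is96}, it suffices to find a rational point.
By~\cite{Is79} one of the following cases occurs.

If~$S$ is a Severi--Brauer surface, its Brauer class is killed by the degree
of every closed point, and so is trivial. If~$S$ is a form of
$\P^{1}\times\P^{1}$, it is the Weil restriction of a conic over a quadratic
\'etale algebra. This conic is split by an extension of odd degree, and so is
split. If~$S$ is a conic bundle without degenerate fibers, then for the same
reason its base is~$\P^{1}$ and its Brauer class, which is constant, is
trivial. If~$S$ is a del Pezzo surface of degree~$6$, the complement of its
lines is a torsor under a torus, which is trivial over every field over
which~$S$ has a point \cite[\S 30]{Cubic}. By restriction and corestriction it
is trivial over~$k$. Finally, a del Pezzo surface of degree~$5$ always has a
rational point.
\end{proof}
\end{emptythm}

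\section{Permutation summands of the Picard group}

\begin{emptythm}
\label{LatticeSubSect}
{\it Lattices over $p$-groups.}
Let~$G$ be a finite $p$-group. The Krull--Schmidt theorem holds for
$\Z_{p}G$-lattices. The lattice $\Z_{p}[G/H]$ is indecomposable, because
$\F_{p}[G/H]$ has a one dimensional space of invariants while every nonzero
$\F_{p}G$-module has a nonzero invariant. Therefore \emph{a direct summand of
a permutation $\Z_{p}G$-lattice is a permutation lattice}.

\smallbreak

For a $\Z_{p}G$-lattice~$\Lambda$ let~$\Lambda_{0}$ be the largest torsion
free quotient on which~$G$ acts trivially. The natural map
$\Lambda^{G}\too\Lambda_{0}$ becomes bijective over~$\Q_{p}$. We denote the
order of its cokernel by~$\delta(\Lambda)$. Clearly
$\delta(\Lambda\oplus\Lambda')=\delta(\Lambda)\,\delta(\Lambda')$ and
$\delta(\Z_{p}[G/H])=[G:H]$.

\smallbreak

\noindent
{\bf Lemma.}
{\it
Let~$\Lambda$ be a $\Z_{p}G$-lattice with a unimodular $G$-invariant symmetric
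bilinear form. If $\bigoplus_{i=1}^{t}\Z_{p}[G/H_{i}]$ is a direct summand
of~$\Lambda$, then $t\leq\rk\Lambda^{G}$, and $\prod_{i}[G:H_{i}]$ divides the
discriminant of the form on~$\Lambda^{G}$.
}

\begin{proof}
The first claim is clear. The form identifies~$\Lambda^{G}$ with
$\Hom(\Lambda,\Z_{p})^{G}=\Hom(\Lambda_{0},\Z_{p})$, and so~$\Lambda_{0}$ with
$\Hom(\Lambda^{G},\Z_{p})$. The map $\Lambda^{G}\too\Lambda_{0}$ then becomes
the one defined by the restricted form. Hence~$\delta(\Lambda)$ is the
discriminant of~$\Lambda^{G}$ up to a unit, and the second claim follows
since~$\delta$ is multiplicative.
\end{proof}

\noindent
Note that the summand is not required to be orthogonal.
\end{emptythm}

\begin{emptythm}
\label{DiscSubSect}
{\it The invariant Picard lattice.}
Let~$S$ be a Mori surface, and~$d(S)$ the absolute value of the discriminant
of $(\Pic\bar{S})^{G_{k}}$. If this lattice has rank~$1$ it contains~$K_{S}$,
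and so
$$
d(S)\ \text{ divides }\ K_{S}^{2}>0\,.
$$
If it has rank~$2$ it contains~$K_{S}$ and the class~$\Phi$ of a geometric
fiber. As $\Phi^{2}=0$ and $K_{S}\cdot\Phi=-2$, these span a sublattice of
finite index and of discriminant~$-4$, and so
$$
d(S)\ \text{ divides }\ 4\,.
$$
In both cases $d(S)\leq 4$ if $K_{S}^{2}\leq 4$.

\smallbreak

For a geometrically rational surface~$S$ whose splitting group is a $p$-group
we write $\Z_{p}\otimes\Pic\bar{S}=P\oplus\Lambda'$, where~$P$ is a
permutation lattice and~$\Lambda'$ has no nonzero permutation summand. We set
$r(S):=\rk\Lambda'$. By~\ref{LatticeSubSect} this number is well defined, it
does not change if we add a permutation module to $\Pic\bar{S}$, and it is
zero if $\Pic\bar{S}$ is invertible.
\end{emptythm}

\begin{emptythm}
\label{BoundThm}
{\bf Theorem.}
{\it
Let~$S$ be a Mori surface whose splitting group is a $p$-group. Then
$$
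5-r(S)\,\leq\,K_{S}^{2}\,\leq\,10-r(S)\,.
$$
}

\begin{proof}
We have $10-K_{S}^{2}=r(S)+\rk P$, so we have to show that $\rk P\leq 5$. This
is clear if $K_{S}^{2}\geq 5$. If $K_{S}^{2}\leq 4$ then
by~\ref{LatticeSubSect} and~\ref{DiscSubSect} a permuted basis of~$P$ has at
most two orbits, and the product of their lengths is at most~$4$. Hence the
sum of their lengths is at most~$5$.
\end{proof}

\noindent
The Picard modules of stably birational smooth projective varieties become
isomorphic after adding permutation modules \cite[Prop.\ 2.A.1]{CTS87}. So we
obtain:

\smallbreak

\noindent
{\bf Corollary.}
{\it
If~$G_{k}$ is a pro-$p$-group and~$S,S'$ are stably birational minimal
geometrically rational $k$-surfaces, then $|K_{S}^{2}-K_{S'}^{2}|\leq 5$.
}
\end{emptythm}

\begin{emptythm}
\label{NilpSubSect}
{\it Nilpotent groups.}
The next lemma reduces nilpotent splitting groups to $p$-groups.

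\smallbreak

\noindent
{\bf Lemma.}
{\it
Let~$G$ be a finite nilpotent group, and~$M$ an invertible $\Z G$-lattice with
a unimodular $G$-invariant symmetric bilinear form. If the Sylow $p$-subgroup
of~$G$ acts nontrivially on~$M$, then~$p$ divides the discriminant of~$M^{G}$.
}

\begin{proof}
The group~$G$ is the product of its Sylow subgroups
$G_{p},G_{q_{1}},\ldots,G_{q_{t}}$. For each of these let
$e_{q}=|G_{q}|^{-1}\sum_{g\in G_{q}}g$, which is a central idempotent of
$\Z[1/q]G$. We set
$$
\varepsilon_{j}\,:=\,(1-e_{p})\,e_{q_{1}}\cdots e_{q_{j}}\,,
\qquad 0\leq j\leq t\,,
$$
and claim that $\varepsilon_{j}(\Q\otimes M)\neq 0$ for all~$j$. For $j=0$
this is the assumption. Suppose it holds for $j-1$. The
idempotent~$\varepsilon_{j-1}$ lies in $\Z_{q_{j}}G$, and so
$\varepsilon_{j-1}(\Z_{q_{j}}\otimes M)$ is a nonzero direct summand of a
permutation lattice. By~\ref{LatticeSubSect} it is a permutation lattice for
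the group~$G_{q_{j}}$, and hence has a nonzero $G_{q_{j}}$-invariant. This
proves the claim for~$j$.

\smallbreak

The case $j=t$ says that~$G_{p}$ acts nontrivially on
$\Lambda:=e_{q_{1}}\cdots e_{q_{t}}(\Z_{p}\otimes M)$. The
idempotents~$e_{q_{i}}$ are self adjoint, so~$\Lambda$ is an orthogonal
summand of $\Z_{p}\otimes M$ and the form on it is unimodular. It is a
permutation lattice for~$G_{p}$, and some orbit has length divisible by~$p$.
Since $\Lambda^{G_{p}}=\Z_{p}\otimes M^{G}$, the lemma in~\ref{LatticeSubSect}
finishes the proof.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{ProofASubSect}
{\it Proof of Theorem~A.}
We begin with~(ii). Assume that the motive of~$S$ is $0$-dimensional and that
the splitting group is nilpotent. Let~$S_{0}$ be a minimal model of~$S$.
By~\ref{MotSubSect}(a) and~\ref{MinSubSect} the module $\Pic\bar{S}_{0}$ is
invertible, $S_{0}$ has a $0$-cycle of degree~$1$, and the splitting group
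of~$S_{0}$ is nilpotent.

Suppose that $K_{S_{0}}^{2}\leq 4$. Then $d(S_{0})\leq 4$ has at most one
prime factor, and so by~\ref{NilpSubSect} the splitting group of~$S_{0}$ is a
$p$-group for some~$p$. As $r(S_{0})=0$, Theorem~\ref{BoundThm} gives
$K_{S_{0}}^{2}\geq 5$, a contradiction. Hence $K_{S_{0}}^{2}\geq 5$,
and~$S_{0}$ is rational by the lemma in~\ref{MinSubSect}. The remaining
assertions of~(ii) follow from~\ref{MotSubSect}(a).

\smallbreak

For~(i) let $l/k$ be the Galois extension whose group is the splitting
group~$G$. For a prime~$p$ let $l_{p}\subseteq l$ be the fixed field of a
Sylow $p$-subgroup of~$G$. If the motive of~$S$ is $0$-dimensional, then
by~(ii) the surface~$S$ is rational over~$l$ and over all~$l_{p}$. The degrees
of~$l$ and of the~$l_{p}$ with $p\mid |G|$ have no common factor. The converse
follows from the lemma in~\ref{MotSubSect}.\qed
\end{emptythm}

\begin{emptythm}
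\label{CorSubSect}
{\it Two consequences.}
Theorem~A(i) also holds for one prime at a time.

\smallbreak

\noindent
{\bf Corollary 1.}
{\it
A geometrically rational surface~$S$ becomes rational over a finite extension
of degree prime to~$p$ if and only if
$\deg:\Z_{(p)}\otimes\CH_{0}(S_{F})\too\Z_{(p)}$ is bijective for all fields
$F\supseteq k$.
}

\begin{proof}
The condition is necessary by restriction and corestriction. Conversely,
let~$k'$ be the fixed field of a Sylow pro-$p$-subgroup of~$G_{k}$. The
surface~$S$ is rational over a finite extension of~$k'$, whose degree is a
power of~$p$. So for $F\supseteq k'$ the kernel and cokernel of
$\deg:\CH_{0}(S_{F})\too\Z$ are $p$-primary torsion groups, and vanish by
assumption. By Theorem~A(ii) the surface is rational over~$k'$, and hence over
a finite subextension.
\end{proof}

\noindent
For conic bundles we get a criterion which is easy to check.

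\smallbreak

\noindent
{\bf Corollary 2.}
{\it
Let $S\too\P^{1}_{k}$ be a conic bundle with a closed point of odd degree,
and~$G_{2}$ a Sylow $2$-subgroup of its splitting group. The motive of~$S$ is
$0$-dimensional if and only if there are at most three degenerate geometric
fibers whose components are interchanged by some element of~$G_{2}$.
}

\begin{proof}
The surface has a $0$-cycle of degree~$2$, and so one of degree~$1$.
Let~$n_{p}$ be the number of fibers whose components are interchanged by some
element of $\Gal(l/l_{p})$, with~$l$ and~$l_{p}$ as in~\ref{ProofASubSect}. We
have $n_{p}=0$ for odd~$p$. Over~$l_{p}$ we can contract one component in each
of the other degenerate fibers, and obtain a Mori surface with
$K^{2}=8-n_{p}$. If the motive is $0$-dimensional, then $n_{2}\leq 3$ by
Theorem~\ref{BoundThm}. If $n_{2}\leq 3$, then~$S$ is rational over~$l_{p}$
for all~$p$ by the lemma in~\ref{MinSubSect}, and Theorem~A(i) applies.
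\end{proof}
\end{emptythm}

\section{Surfaces with zero dimensional motive and no rational point}

\begin{emptythm}
\label{SurfSubSect}
{\it The surfaces.}
Let $\ell,a,p$ be as in Theorem~B. The surface~$S$ is obtained by gluing the
two subschemes
$$
y^{2}-az^{2}=p\,(x^{2\ell}-p^{2})\,w^{2}
\qquad\text{and}\qquad
y'^{2}-az'^{2}=p\,(1-p^{2}x'^{2\ell})\,w^{2}
$$
of $\A^{1}\times\P^{2}$ by $x'=1/x$, $y'=y/x^{\ell}$, $z'=z/x^{\ell}$. It is
smooth and projective with~$2\ell$ degenerate geometric fibers, and so
$K_{S}^{2}=8-2\ell$. We set $\xi:=(y+\sqrt{a}\,z)/w$, and write~$\Nm$ for the
norm obtained by adjoining~$\sqrt{a}$.

\smallbreak

Over~$\Q(\sqrt{a})$ the conic bundle has a section, and so~$S$ is rational
over this field. Let $L=\Q(\theta)$ with $\theta^{\ell}=p$, and put
$x=\theta u$. The equation becomes
$$
\Nm(\xi)\,=\,p^{3}\,(u^{2}-1)\,\Phi_{\ell}(u^{2})\,,
$$
where~$\Phi_{\ell}$ is the cyclotomic polynomial. Since~$\Q(\sqrt{a})$ is the
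quadratic subfield of the $\ell$th cyclotomic field, we have
$\Phi_{\ell}=\Nm(g)$ for a polynomial~$g$ over~$\Q(\sqrt{a})$. The
substitution $\eta=\xi/(p\,g(u^{2}))$ shows that~$S_{L}$ is birational to the
smooth quadric $\Nm(\eta)=p(u^{2}-1)$. This quadric contains the point
$\eta=0$, $u=1$, and so~$S_{L}$ is rational.

\smallbreak

As~$2$ and~$\ell$ are coprime, the motive of~$S$ is $0$-dimensional by the
lemma in~\ref{MotSubSect}. In particular $\Pic\bar{S}$ is invertible.
\end{emptythm}

\begin{emptythm}
\label{NoPointSubSect}
{\it Closed points.}

\smallbreak

\noindent
{\bf Lemma.}
{\it
If $F/\Q_{p}$ is a finite extension of degree prime to~$2\ell$, then
$S(F)=\emptyset$.
}

\begin{proof}
Let $v:F^{\times}\too\Z$ be the normalized valuation. Then $e=v(p)$ is prime
to~$2\ell$. Since $[F:\Q_{p}]$ is odd, $F(\sqrt{a})/F$ is an unramified
quadratic field extension, and its norms have even valuation. If $S(F)$ is not
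empty it is Zariski dense, by the implicit function theorem. So there is a
point with $x\neq 0,\infty$ and $w\neq 0$. We have $2\ell\,v(x)\neq 2e$, and
therefore
$$
v\big(p\,(x^{2\ell}-p^{2})\big)\,=\,e+2\min\{\ell\,v(x),e\}
$$
is odd. This is a contradiction.
\end{proof}

\noindent
A number field of odd degree less than~$\ell$ has a completion above~$p$ of
odd degree less than~$\ell$, and this degree is prime to~$2\ell$. Hence the
lemma proves Theorem~B(ii).
\end{emptythm}

\begin{emptythm}
\label{PicSubSect}
{\it The Picard group and the motive.}
The following computation is similar to one in~\cite{BCSS85}. Let~$R$ be the
Galois set of roots of $x^{2\ell}-p^{2}$, and $Q=\{\pm\sqrt{a}\}$. Let
$W\subset S$ be the complement of the degenerate fibers, of the fiber
$x=\infty$, and of the curve $w=0$. Then
$\bar{W}\simeq\Gm\times(\A^{1}\setminus R)$ has trivial Picard group, and so
we have an exact sequence of Galois modules
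$$
0\too U\too\Z[R\times Q]\oplus\Z\oplus\Z[Q]\too\Pic\bar{S}\too 0\,.
$$
Here the middle term is the group of divisors supported outside~$\bar{W}$,
and~$U$ is the group of units of~$\bar{W}$ modulo constants. The latter is
generated by the functions $x-\rho$, $\rho\in R$, by~$\xi$, and by its
conjugate~$\xi'$. The only relation is $\xi\xi'=\prod_{\rho}(x-\rho)$, and so
we get a second exact sequence
$$
0\too\Z\too\Z[R]\oplus\Z[Q]\too U\too 0\,,
$$
where~$1$ is mapped to the sum of the elements of~$Q$ minus the sum of the
elements of~$R$.

\smallbreak

The second sequence splits, because~$Q$ has two elements and~$R$ has an orbit
of odd length~$\ell$. So~$U$ is invertible. By Shapiro's lemma there are no
nontrivial extensions between permutation modules, and hence none between
invertible modules. Therefore the first sequence splits too, and we obtain
\begin{equation}
\label{PicEq}
\Pic\bar{S}\,\oplus\,\Z[R]\,\oplus\,\Z[Q]\;\simeq\;
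\Z^{2}\,\oplus\,\Z[R\times Q]\,\oplus\,\Z[Q]\,.
\end{equation}
This completes the proof of Theorem~B(i).

\smallbreak

The singular points of the degenerate fibers form two closed points of~$S$
with residue field~$L$. Let~$S'$ be the blow-up of~$S$ in these and in a point
of the curve $w=0$ with residue field~$\Q(\sqrt{a})$. Let~$T$ be the blow-up
of $\P^{1}\times\P^{1}$ in three closed points with residue fields
$L(\sqrt{a})$, $L(\sqrt{a})$, and~$\Q(\sqrt{a})$. The two sides
of~(\ref{PicEq}) are the Picard modules of~$S'$ and~$T$. Both surfaces have
$0$-dimensional motives by~\ref{MotSubSect}(a), and so $S'\simeq T$ in
$\Chow(\Q)$ by~\ref{MotSubSect}(b). This proves Theorem~B(iii).
\end{emptythm}

\section{A threefold with zero dimensional motive which is not retract rational}

\noindent
The threefold is a family of surfaces like those of the last section. The
fibers over a $2$-adic annulus have no points, and we show that a rational
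curve cannot cross this annulus. In this section all fields have
characteristic~$0$, apart from residue fields of valuations.

\begin{emptythm}
\label{CritSubSect}
{\it A criterion for zero dimensionality.}
Let~$Z$ be a $k$-scheme of finite type and~$E$ an \'etale $k$-algebra. A class
$\alpha\in\CH_{i}(Z_{E})$ defines for every field $F\supseteq k$ a
homomorphism
$$
\alpha_{\ast}\,:\;\CH_{0}(E\otimes_{k}F)\,\too\,\CH_{i}(Z_{F})\,,
$$
which sends a factor~$F'$ of $E\otimes_{k}F$ to the push-forward
of~$\alpha_{F'}$. We say that~$Z$ \emph{has property}~$(A_{i})$ if there
are~$E$ and~$\alpha$ such that~$\alpha_{\ast}$ is surjective for all~$F$. We
note the following.
\begin{itemize}
\item[(a)]
If $\dim Z\leq i$ then~$Z$ has~$(A_{i})$. One takes for~$E$ the product of the
fields of constants of the components of dimension~$i$.

\item[(b)]
Property~$(A_{i})$ passes to open subschemes. If a closed subscheme of~$Z$ and
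its complement have it, so does~$Z$. Both follow from the localization
sequence.

\item[(c)]
Let~$Z$ be smooth, projective and geometrically rational of dimension~$n$ over
a finite extension~$\kappa$ of~$k$, with $Z(\kappa)\neq\emptyset$. Then~$Z$
has~$(A_{n-1})$ as a $k$-scheme. To see this we may assume $\kappa=k$. Let
$l/k$ be a finite Galois extension over which the action on $\Pic\bar{Z}$
becomes trivial. Because of the rational point, $\Pic Z_{F}$ is the group of
Galois invariants of $\Pic Z_{\bar{F}}=\Pic\bar{Z}$, and so equals
$\Pic Z_{F\cap l}$. Hence we can let~$\alpha$ consist of generators of the
groups $\Pic Z_{l'}$ for all intermediate fields~$l'$ of $l/k$.
\end{itemize}

\smallbreak

\noindent
The next lemma is a variant of the argument of Bloch and Srinivas~\cite{BS83},
compare also Totaro~\cite{To16}.

\smallbreak

\noindent
{\bf Lemma.}
{\it
A smooth projective $k$-variety~$X$ which has~$(A_{i})$ for all~$i$ has a
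$0$-dimensional motive.
}

\begin{proof}
Choose $E_{i}$ and $\alpha_{i}\in\CH_{i}(X_{E_{i}})$ as in the definition. For
a $k$-scheme~$Y$ of finite type consider the map
$$
\bigoplus_{i}\CH_{\ast}(Y_{E_{i}})\,\too\,\CH_{\ast}(Y\times_{k}X)
$$
which sends $(\beta_{i})$ to the sum of the push-forwards of the products
$\beta_{i}\times_{E_{i}}\alpha_{i}$. We show by Noetherian induction that it
is surjective. We may assume that~$Y$ is integral. The restriction of a given
class to~$X_{k(Y)}$ comes from the groups $\CH_{0}(E_{i}\otimes k(Y))$, whose
elements extend to cycles on~$Y_{E_{i}}$. After subtracting the image of these
cycles, the class comes from $Y'\times X$ for a proper closed subscheme~$Y'$
of~$Y$, and the induction hypothesis applies.

Now take $Y=X$ and the class of the diagonal. We get morphisms
$\beta_{i}:X\too(\Spec E_{i})(i)$ in $\Chow(k)$ such that
$\sum_{i}\alpha_{i}\circ\beta_{i}$ is the identity of~$X$.
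\end{proof}

\noindent
Let us call an integral surface \emph{good} if, over its field of constants,
it is geometrically rational and has a smooth rational point. Here we allow
singular surfaces.

\smallbreak

\noindent
{\bf Corollary.}
{\it
Let~$X$ be a smooth projective threefold, and $X^{\circ}\subseteq X$ a dense
open subscheme which is isomorphic to an open subscheme of~$\A^{3}_{k}$. If
every two dimensional component of $X\setminus X^{\circ}$ is good, then the
motive of~$X$ is $0$-dimensional.
}

\begin{proof}
As~$X$ is rational it has~$(A_{0})$. It has~$(A_{2})$ by~(c) and~$(A_{3})$
by~(a). A good surface has~$(A_{1})$ by~(a), (b), and~(c) applied to a smooth
projective model. Since $\CH_{1}(X^{\circ}_{F})=0$ for all~$F$, also~$X$
has~$(A_{1})$ by~(a) and~(b).
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{ConstrSubSect}
{\it The construction.}
On $\P^{1}\times\P^{1}$ over~$\Q$, with coordinates~$x$ and~$s$, we set
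$$
\varphi\,:=\,\frac{s}{2s^{2}+s+6}
\qquad\text{and}\qquad
f\,:=\,2\,(x^{3}-2)(x^{3}-2\varphi^{3})\,.
$$
The threefold~$V$ will be a smooth projective model of $y^{2}+3z^{2}=f$.

\smallbreak

Let~$\omega$ be a primitive cube root of unity. The map
$\varphi:\P^{1}\too\P^{1}$ has degree~$2$, and its zeros are $s=0$ and
$s=\infty$. Its fiber over $c\neq 0$ is given by $2s^{2}+(1-c^{-1})s+6=0$.
Hence~$\varphi$ is unramified over $0,\infty,1,\omega,\omega^{2}$, and
$\varphi=1$ means $s^{2}=-3$. In particular, \emph{the residue field of every
point with $\varphi^{3}=1$ contains~$\sqrt{-3}$}.

\smallbreak

The function~$f$ has odd order exactly along
$$
D_{1}=\{x^{3}=2\}\,,\qquad D_{2}=\{x^{3}=2\varphi^{3}\}\,,\qquad
D_{3}=\{\varphi=\infty\}\,.
$$
Geometrically, $D_{1}$ and~$D_{2}$ each consist of three graphs over the
$s$-line. The singular points of $D_{1}+D_{2}+D_{3}$ are:
\begin{itemize}
\item[(1)] the nodes $D_{1}\cap D_{2}$, at which $\varphi^{3}=1$;
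\item[(2)] the nodes $D_{1}\cap D_{3}$;
\item[(3)] the ordinary quadruple points $x=\varphi=\infty$;
\item[(4)] the ordinary triple points $x=\varphi=0$.
\end{itemize}
We blow up all these points, and denote by~$D_{4}$ the exceptional divisor
over the points~(4). Then we blow up the points where~$D_{4}$ meets the strict
transform of~$D_{2}$, and call the resulting surface~$B$. On~$B$ the
function~$f$ has odd order exactly along the union~$\Delta$ of the strict
transforms of $D_{1},\ldots,D_{4}$, and~$\Delta$ is smooth.

\smallbreak

Write $\operatorname{div}f=\Delta-2A$, and regard~$f$ as a section of
$\mathcal{O}_{B}(2A)$ with zero scheme~$\Delta$. We define $\pi:V\too B$ to be
the conic bundle
$$
y^{2}+3z^{2}\,=\,f\,w^{2}\,,
$$
where the homogeneous coordinates $y,z$ take values in~$\mathcal{O}_{B}(A)$
and~$w$ in~$\mathcal{O}_{B}$. As~$\Delta$ is smooth, $V$ is a smooth
projective threefold. Where $w\neq 0$ we normalize $w=1$, and we set
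$\xi:=y+\sqrt{-3}\,z$.
\end{emptythm}

\begin{emptythm}
\label{VMotSubSect}
{\it Rationality and the motive of~$V$.}
Let $B^{\circ}\subseteq B$ be the open subscheme given by
$$
\varphi^{3}\neq 0,1,\infty\,,\qquad x^{3}\neq 2\,,\qquad
x^{3}\neq 2\varphi^{3}\,,
$$
where $x=\infty$ is allowed. Let
$V^{\circ}:=\pi^{-1}(B^{\circ})\cap\{w\neq 0\}$.

\smallbreak

We work first over $L=\Q(\theta)$, where $\theta^{3}=2$. We substitute
$$
\eta\,:=\,\frac{\xi}{(x-\theta\varphi)(x-\omega\theta)(x-\omega\theta\varphi)}\,.
$$
This is a change of the fiber coordinates over all of~$B^{\circ}_{L}$: the
denominator is a unit for finite~$x$, and near $x=\infty$ the fiber coordinate
is~$\xi/x^{3}$. Since $x^{3}-2=(x-\theta)\Nm(x-\omega\theta)$, where~$\Nm$ is
now the norm from $L(\sqrt{-3})$, and similarly for $x^{3}-2\varphi^{3}$, the
equation of~$V^{\circ}_{L}$ becomes
$$
\Nm(\eta)\,=\,2\,\frac{x-\theta}{x-\theta\varphi}\,.
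$$
For $\varphi\neq 1,\infty$ the right hand side is a coordinate on the
$x$-line. Hence $(\eta,s)$ is an open immersion of~$V^{\circ}_{L}$
into~$\A^{3}_{L}$.

\smallbreak

We check that the components of $V_{L}\setminus V^{\circ}_{L}$ are good. The
divisor $w=0$ is $B_{L(\sqrt{-3})}$, which is good. Every other component lies
over an integral curve $\Gamma\subseteq B_{L}\setminus B^{\circ}_{L}$, and
such a curve is a projective line over its field of constants~$\kappa$. If
$\Gamma\subseteq\Delta_{L}$ or if $\sqrt{-3}\in\kappa$, then each component of
$\pi^{-1}(\Gamma)$ is a rational surface over $\kappa(\sqrt{-3})$. This covers
in particular all curves over $\varphi^{3}=1$. The remaining curves are
\begin{itemize}
\item[--]
the strict transforms of the fibers $s=0$ and $s=\infty$, which meet the
component $x=\theta$ of~$D_{1}$;
\item[--]
the exceptional curves over the points~(2) and~(3), which meet~$D_{3}$;
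\item[--]
the exceptional curves of the second blow-up, which meet~$D_{4}$.
\end{itemize}
In each case the intersection just named is a $\kappa$-point at which~$\Gamma$
is transversal to~$\Delta$. The singular point of the conic over it is
therefore a smooth $\kappa$-point of $\pi^{-1}(\Gamma)$. Being a conic bundle
over~$\P^{1}_{\kappa}$, this surface is geometrically rational, and so it is
good. By the corollary in~\ref{CritSubSect} the motive of~$V_{L}$ is
$0$-dimensional.

\smallbreak

Over $\Q(\sqrt{-3})$ the functions $(\xi,x,s)$ identify
$V^{\circ}\cap\{x\neq\infty\}$ with an open subscheme of~$\A^{3}$, and all
components of the complement are rational over their fields of constants. So
$V_{\Q(\sqrt{-3})}$ is rational and has a $0$-dimensional motive as well.
Together with the lemma in~\ref{MotSubSect} this proves Theorem~C(i) and~(ii).
\end{emptythm}

\begin{emptythm}
\label{BarrierSubSect}
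{\it An annulus without points.}
For a valuation~$v$ we use the conventions $v(0)=+\infty$ and
$v(\infty)=-\infty$.

\smallbreak

\noindent
{\bf Lemma.}
{\it
Let~$F$ be a field with a discrete valuation $v:F^{\times}\too\Z$. Assume that
$e=v(2)$ is positive and prime to~$6$, and that the residue field does not
contain~$\F_{4}$. Then $|v(s)|\geq e$ at every point of~$V(F)$.
}

\begin{proof}
We may assume that~$F$ is complete. Suppose there is a point with $|v(s)|<e$.
This is an open condition, so by the implicit function theorem there is such a
point in~$V^{\circ}$ with $x\neq 0,\infty$. Both $v(2s^{2})$ and~$v(6)$ are
larger than~$v(s)$, and so $v(\varphi)=0$. As $3v(x)\neq e$ we get
$$
v(x^{3}-2)\,=\,\min\{3v(x),e\}\,=\,v(x^{3}-2\varphi^{3})\,.
$$
Hence $v(f)$ is odd. But $F(\sqrt{-3})=F(\omega)$ is an unramified quadratic
field extension of~$F$, and so $y^{2}+3z^{2}$ has even valuation. This is a
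contradiction.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{REqSubSect}
{\it $R$-equivalence on~$V$.}
Let~$v$ be the valuation of~$\Q_{2}$. By the last lemma $V(\Q_{2})$ is the
disjoint union of the sets
$$
V^{+}:=\{v(s)\geq 1\}\qquad\text{and}\qquad V^{-}:=\{v(s)\leq -1\}\,.
$$
Both contain a $\Q$-rational point. Indeed, at $x=4$ and $s=0$ or $s=\infty$
we have $\varphi=0$ and $f=2\cdot 62\cdot 64=32^{2}+3\cdot 48^{2}$.

To separate these points we follow a rational curve through its Gauss
valuations. Scavia, Tschinkel, and Zhang~\cite[\S 3]{STZ26} use this device
too, with a different local obstruction.

\smallbreak

\noindent
{\bf Lemma.}
{\it
There is no $\Q_{2}$-morphism $\gamma:\P^{1}\too V_{\Q_{2}}$ with
$\gamma(0)\in V^{+}$ and $\gamma(\infty)\in V^{-}$.
}

\begin{proof}
Suppose there is one. Then $\sigma:=s\circ\gamma$ is a nonconstant element
of~$\Q_{2}(t)$. For a real number~$r$ let~$v_{r}$ be the valuation
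of~$\Q_{2}(t)$ with
$$
v_{r}\Big(\sum_{j}c_{j}t^{j}\Big)\,=\,\min_{j}\big(v(c_{j})+jr\big)\,.
$$
The function $r\mapsto v_{r}(\sigma)$ is continuous. It tends to
$v(\sigma(0))\geq 1$ for $r\to+\infty$, and to $v(\sigma(\infty))\leq -1$ for
$r\to-\infty$. So we have $|v_{r}(\sigma)|<1$ on a nonempty open interval. In
this interval we choose a reduced fraction $r=m/e$ with $e>0$ prime to~$6$.

The valuation $e\cdot v_{r}$ has value group~$\Z$ and takes the value~$e$
at~$2$. Its residue field is the rational function field over~$\F_{2}$ in the
class of $t^{e}/2^{m}$, which does not contain~$\F_{4}$. The restriction
of~$\gamma$ to the generic point is a $\Q_{2}(t)$-point of~$V$ with
$|e\cdot v_{r}(s)|<e$. This contradicts the lemma in~\ref{BarrierSubSect}.
\end{proof}

\noindent
It follows that~$V^{+}$ and~$V^{-}$ are unions of $R$-equivalence classes. On
a smooth projective retract rational variety in characteristic~$0$ any two
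rational points are $R$-equivalent, see~\cite[Thm.\ 3.7]{CT18}. So~$V$ is
retract rational neither over~$\Q$ nor over~$\Q_{2}$, and the proof of
Theorem~C is complete.
\end{emptythm}

\end{document}
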